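\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tM}{\widetilde M}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\mf}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
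\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Gaps and outliers under temporal dependence]
{Gaps and outliers among the singular values of large random matrices with nonlinear temporal dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_n=X_n+P_n$, where the columns of $\sqrt nX_n$ are $n$ successive values of a random process in $\C^N$, $N=O(n)$, and $P_n$ is deterministic with bounded rank. The process need not be Gaussian, linear or stationary, and its coordinates may depend on each other arbitrarily. We assume short memory, a norm bound on short stretches, and a moment of order $q>4$ for the one-dimensional marginals. We introduce a system of two equations that couples a deterministic matrix to the resolvent of a random band matrix. It is proved that this system determines which intervals contain singular values of $X_n$, how many singular values lie above each gap, and the positions and indices of the outliers created by $P_n$. The answer depends only on the first two moments when the inner products of nearby columns concentrate, but not in general. The condition $q>4$ cannot be weakened to $q=4$.
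\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the literature}
Let $\xi_1,\dots,\xi_n$ be random vectors of $\C^N$, thought of as successive snapshots of the noise on $N$ sensors, and let $X_n=n^{-1/2}[\xi_1\cdots\xi_n]$. Given a deterministic $N\times n$ matrix $P_n$ of bounded rank and norm, we study the singular values of $\Sigma_n=X_n+P_n$ when $n\to\infty$ and $N=O(n)$. Most of them form one or several bulks. A few others, the outliers, may lie between or beyond the bulks \cite{BBP,BGN}. To detect a signal from its outliers, one must know where the noise leaves gaps, how many singular values lie on each side of a gap, and where the outliers fall.

Motivated by temporally correlated noise, Chapon, Couillet, Hachem and Mestre \cite{CCHM} considered a standard Gaussian matrix multiplied on the right by a deterministic matrix $D_n^{1/2}$. They showed that the outliers converge to the zeros of a determinant of fixed size, found the fluctuations of the largest ones, and asked for the indices of those lying between two bulks. In the present paper, the gaps, the locations and the indices are determined for a general process with short memory.

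Earlier results on individual singular values fall mainly into three groups. The first concerns linear transformations of independent entries: see \cite{BS98,BS99,PS} for the absence of stray eigenvalues and exact separation, and \cite{DY,BHSZ} for deformed models. The second concerns matrices that behave like Gaussian matrices. General Gaussian covariances are treated in \cite{BBvH,BCSvH}, Hermitian matrices with decaying correlations between entries in \cite{EKS}, and sums of independent or Markov-dependent terms of small norm in \cite{BvH,VWS}. In our regime a single column has norm of order one. The third group allows dependent coordinates but requires independent columns. Marginal moments of order $q>4$ then give the order of magnitude of the extreme eigenvalues \cite{Tik}. Their limits are obtained in \cite{CT} under tail conditions on projections of all ranks, and finer results in \cite{FMPW,MM,CL} under concentration of quadratic forms. For linear time series and for nonlinear stationary fields, the limiting spectral distribution is found in \cite{LAP,BMP}, but this distribution does not see outliers. To our knowledge, no previous result locates the gaps and outliers when the noise has both arbitrary dependence across sensors and nonlinear dependence in time.

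A new object is needed in this generality. The inner products of nearby columns may remain random in the limit, as they do under stochastic volatility. They form a random band matrix, and we couple its resolvent to a deterministic $N\times N$ matrix. The resulting system accounts for the bulks, for the outliers due to $P_n$, and for the random outliers due to rare bursts of the noise.

The proofs borrow several ideas. Independent terms are revealed one at a time under the control of a potential, as in the barrier method \cite{BSS,SV,CT}, and our potential is the trace exponential of \cite{AW}. The terms not yet revealed are replaced by a deterministic surrogate, in the spirit of the method of characteristics \cite{vSW} and of interpolation with a free model \cite{BBvH,WLZ}. Cutting a series into independent blocks goes back to Bernstein. Our average over the cuts is a variant of IMS localization \cite{CFKS}. The finite rank step follows \cite{BGN,CCHM}.

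The setting covers nonlinear autoregressions, contracting recurrent networks, Langevin samplers and volatility models, subject to the assumptions below. Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} outlines the proofs and collects the tools. Section~\ref{sec:blocks} treats independent blocks. Section~\ref{sec:proofs} glues the blocks together and proves the theorems.

\section{Problem description and main results}\label{sec:results}

The constants $K\ge1$ and $q>4$ are fixed, and the law of $(\xi_t)$ may change with $n$.

\begin{assumption}\label{a:dim}
The dimension $N=N(n)$ satisfies $N\le Kn$.
\end{assumption}

\begin{assumption}\label{a:mom}
For every $t$ and every unit vector $u\in\C^N$, $\E|u^*\xi_t|^q\le K$.
\end{assumption}

\begin{assumption}\label{a:mem}
There are positive integers $m=m_n=n^{o(1)}$ and random matrices $X'_n=n^{-1/2}[\xi'_1\cdots\xi'_n]$ such that $\|X_n-X_n'\|\to0$ in probability, the $\xi'_t$ satisfy Assumption~\ref{a:mom}, and $(\xi'_s)_{s\le t}$ is independent of $(\xi'_s)_{s>t+m}$ for every $t$.
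\end{assumption}

\begin{assumption}\label{a:loc}
With probability tending to one, every submatrix of $X_n$ made of at most $m$ consecutive columns has spectral norm at most $K$.
\end{assumption}

A condition such as the last one is necessary for $\|X_n\|$ to stay bounded. The nonzero singular values of $X_n$ are the positive eigenvalues of
\[
\cH_n=\begin{bmatrix}0&X_n\\X_n^*&0\end{bmatrix}.
\]
Fix integers $\ell=\ell_n$ with $\ell/m\to\infty$ and $\ell=n^{o(1)}$. For an $n\times n$ matrix $Z$, let $\cW(Z)$ have entries $(1-|s-t|/\ell)_+Z_{st}$. Our system is
\begin{equation}\label{system}
M=-\bigl(z+\E[X_n\cW(\tM)X_n^*]\bigr)^{-1},\qquad
\tM=-\bigl(z+\cW(X_n^*MX_n)\bigr)^{-1}.
\end{equation}
The $N\times N$ matrix $M$ is deterministic. The $n\times n$ matrix $\tM$ is random, and depends on the sample only through inner products of columns at distance less than $\ell$.

\begin{proposition}\label{p:exist}
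For $\Im z>0$, the system \eqref{system} has a unique solution $(M_n(z),\tM_n(z))$ with $\Im M_n(z)\ge0$. There are nonnegative matrix-valued measures $\Lambda_n$ and $\tL_n$ on $\R$, with total masses $I_N$ and $I_n$, such that
\[
M_n(z)=\int\frac{\Lambda_n(dt)}{t-z},\qquad \tM_n(z)=\int\frac{\tL_n(dt)}{t-z}.
\]
\end{proposition}

We write $\Lambda_n(f)=\int f\,d\Lambda_n$, and likewise for the random measure $\tL_n$. For a deterministic matrix $M$ and a bounded random matrix $\Gamma$, set
\begin{equation}\label{cM}
\cM[M,\Gamma]=\begin{bmatrix}M&-MF\\-F^\sharp M&\Gamma+F^\sharp MF\end{bmatrix},
\qquad F=\E[X_n\Gamma],\quad F^\sharp=\E[\Gamma X_n^*].
\end{equation}
The first theorem shows that \eqref{system} describes the resolvent of $\cH_n$.

\begin{theorem}\label{t:res}
Let Assumptions \ref{a:dim}--\ref{a:loc} hold. There is a constant $C$ such that $\PP(\|X_n\|\le C)\to1$. For $\Im z>0$ and deterministic unit vectors $\zeta_n,\zeta_n'\in\C^{N+n}$,
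\[
\zeta_n^*\bigl((\cH_n-z)^{-1}-\cM[M_n(z),\tM_n(z)]\bigr)\zeta'_n\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

In particular, $N^{-1}\tr\Lambda_n$ approximates the symmetrized distribution of the singular values. The main result concerns individual singular values. For a Borel set $\cI\subset\R$, define the random weight
\[
w_n(\cI)=\max\bigl(\|\Lambda_n(\cI)\|,\|\tL_n(\cI)\|\bigr).
\]

\begin{theorem}\label{t:gap}
Let Assumptions \ref{a:dim}--\ref{a:loc} hold. Let $\cI$ and $\cJ$ be compact intervals, with $\cI$ contained in the interior of $\cJ$. Then:
\begin{enumerate}
\item For every $\delta>0$, $\PP\bigl(w_n(\cI)\ge\delta,\ \spec(\cH_n)\cap\cJ=\emptyset\bigr)\to0$.
\item $\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}\PP\bigl(w_n(\cJ)\le\delta,\ \spec(\cH_n)\cap\cI\neq\emptyset\bigr)=0$.
\end{enumerate}
\end{theorem}

Thus, sample by sample, the singular values lie where the weight is not negligible. Call an open interval a \emph{gap} if $w_n\to0$ in probability on each of its compact subintervals. By Theorem~\ref{t:gap}, an open interval is a gap if and only if each of its compact subintervals avoids $\spec(\cH_n)$ with probability tending to one. In particular, the gaps do not depend on the choice of $\ell$.

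We next add the deformation.

\begin{assumption}\label{a:P}
$P_n=U_nR_n^*$, where $U_n\in\C^{N\times r}$ and $R_n\in\C^{n\times r}$ are deterministic, $r$ is fixed, and $\|U_n\|,\|R_n\|\le K$.
\end{assumption}

Let $\iota_+$ and $\iota_-$ count the positive and the negative eigenvalues of a Hermitian matrix. Let $y>0$ be an interior point of a compact interval $\cJ$. Choose a real continuous function $f$ equal to $(t-y)^{-1}$ outside $\cJ$, and put $M_n(y)=\Lambda_n(f)$ and $\tM_n(y)=\tL_n(f)$. Define
\begin{gather}
E_r=\begin{bmatrix}0&I_r\\I_r&0\end{bmatrix},\quad
\cV_n=\begin{bmatrix}U_n&0\\0&R_n\end{bmatrix},\quad
S_n(y)=E_r+\cV_n^*\cM[M_n(y),\tM_n(y)]\cV_n,\notag\\
\cN_n(y)=\iota_+(M_n(y))+\iota_+(\tM_n(y))+\iota_-(S_n(y))-r.\label{count}
\end{gather}

\begin{theorem}\label{t:out}
Let Assumptions \ref{a:dim}--\ref{a:P} hold, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\Sigma_n$. For $0<\eps<y$, consider the inequalities
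\begin{equation}\label{sandwich}
\#\{i:\sigma_i>y+\eps\}\le\cN_n(y)\le\#\{i:\sigma_i>y-\eps\}.
\end{equation}
Then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\bigl(w_n(\cJ)\le\delta,\ \text{\eqref{sandwich} fails}\bigr)=0.
\]
In particular, \eqref{sandwich} holds with probability tending to one if $\cJ$ lies in a gap.
\end{theorem}

The first two terms of \eqref{count} give the exact number of singular values of the noise above $y$. Within a gap, the outliers are located where $\iota_-(S_n(y))$ jumps, and the value of $\cN_n(y)$ gives their indices.

Two special cases are of practical interest. In the first, only second moments matter.

\begin{corollary}\label{c:univ}
Consider two noise sequences that satisfy Assumptions \ref{a:dim}--\ref{a:loc} with the same $N$ and $m$, and that have the same $\E\xi_t$ and $\E\xi_s\xi_t^*$. Suppose that each of them satisfies
\begin{equation}\label{conc}
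\bigl\|\cW(X_n^*B_nX_n)-\E\cW(X_n^*B_nX_n)\bigr\|\to0\quad\text{in probability}
\end{equation}
for every bounded deterministic sequence $B_n$. Then they have the same gaps. For $y>0$ in a gap and $P_n$ as in Assumption~\ref{a:P}, \eqref{sandwich} holds for both, with probability tending to one, with the same deterministic integers in place of $\cN_n(y)$.
\end{corollary}

In the second, the system becomes scalar. Given $c>0$ and a compactly supported probability measure $\nu$ on $[0,\infty)$, let $\mu$ be the probability measure whose Stieltjes transform solves
\begin{equation}\label{MP}
\mf=\Bigl(-z+\int\frac{t\,\nu(dt)}{1+c\mf t}\Bigr)^{-1}.
\end{equation}
Let $\lambda>0$ lie outside $\supp\mu$. By \cite[Theorems 4.1 and 4.2]{SC}, the real number $\mf=\mf(\lambda)$ is nonzero, $1+c\mf t\ne0$ on $\supp\nu$, \eqref{MP} holds at $z=\lambda$, and
\begin{equation}\label{SC}
c\int\Bigl(\frac{\mf t}{1+c\mf t}\Bigr)^2\nu(dt)<1.
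\end{equation}

\begin{corollary}\label{c:white}
Let Assumptions \ref{a:dim}--\ref{a:P} hold with $N/n\to c>0$ and $U_n^*U_n=I_r$. Set $D_n=c^{-1}\cW(X_n^*X_n)$. Suppose that, in probability, the spectral measure of $D_n$ converges weakly to $\nu$ and the largest distance from an eigenvalue of $D_n$ to $\supp\nu$ tends to zero. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $\E\xi_t=0$, each $\E\xi_s\xi_t^*$ is a multiple of $I_N$, and $\|D_n-\E D_n\|\to0$ in probability;
\item[(b)] the law of $X_n$ is invariant under left multiplication by a group of unitary matrices that acts irreducibly on $\C^N$.
\end{enumerate}
Let $\lambda>0$ lie outside $\supp\mu$, and let $\mf=\mf(\lambda)$. With probability tending to one, \eqref{sandwich} holds at $y=\sqrt\lambda$ with $\cN_n(y)$ replaced by $N$ if $\mf>0$, and by
\[
\iota_-(I_n+c\mf D_n)+\iota_-\bigl(I_r+\mf R_n^*(I_n+c\mf D_n)^{-1}R_n\bigr)
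\]
if $\mf<0$. In case (a), $D_n$ may be replaced by $\E D_n$.
\end{corollary}

Case (a) contains the Gaussian model of \cite{CCHM}. The $r\times r$ matrix above is the one whose determinant locates the outliers there, and the formula answers their question on indices. In case (b), which includes invariance under signed permutations of the sensors, $\nu$ is the density of states of a random band matrix. It is not determined by the covariances, as one sees already by multiplying white Gaussian vectors by independent scalar volatilities.

We close with three remarks. The first gives examples. Let $(g_t)$ be independent standard Gaussian vectors, and let $\xi_t$ be the stationary solution of $\xi_t=\varphi(\xi_{t-1},g_t)$, with its mean removed. Assume that $\varphi$ is a uniform strict contraction in its first variable and uniformly Lipschitz in its second. Then $\sqrt nX_n$ is a Lipschitz function of the $g_t$. Gaussian concentration and a net argument give Assumptions \ref{a:mom} and \ref{a:loc}, as well as \eqref{conc}. Conditioning $\xi_t$ on the last $\lceil\log^2n\rceil$ innovations gives Assumption~\ref{a:mem}. If $\xi_t$ is multiplied by a bounded function of these innovations, the assumptions still hold, but \eqref{conc} in general does not.

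Second, $q=4$ is not enough. Let $N$ be prime. Draw the $\xi_t/\sqrt N$ independently and uniformly, with random signs, from a complete set of $N(N+1)$ mutually unbiased basis vectors. This set is a projective $2$-design \cite{KR}, so $\E\xi_t\xi_t^*=I_N$ and $\E|u^*\xi_t|^4\le2$. Distinct vectors have inner product at most $N^{-1/2}$ in modulus, and repetitions within distance $\ell$ have vanishing probability. Hence (a) holds with $\nu=\delta_1$, and $\supp\mu$ ends at $(1+\sqrt c)^2$. Yet with probability bounded below, two distant columns agree up to sign. Then $\|X_n\|^2\ge2N/n$, which exceeds $(1+\sqrt c)^2$ for $c=6$.

Third, all our statements hold in probability and carry no rate. Fluctuations, long memory and deterministic deformations of large rank are not treated.

\subsection*{A word about the notations}
The index $n$ is usually dropped. We write w.h.p.\ for ``with probability tending to one''. A matrix is $o(1)$, or $o_P(1)$, if its spectral norm tends to zero, or does so in probability. A \emph{bounded} sequence of matrices has a deterministic norm bound independent of $n$. The letter $C$ denotes constants independent of $n$. The Euclidean norm is $|\cdot|$, the $L^p$ norm is $\|\cdot\|_p$, and $p=q/2>2$. For a set $J$ of time indices, $X_J$ and $Z_{JJ}$ are the corresponding submatrices. Vectors and matrices are extended by zeros when necessary. The space of continuous functions vanishing at infinity is $\mathcal C_0$.

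\section{Preliminaries and useful results}\label{sec:prelim}

\subsection{Proof principles}
Deleting a small fraction of the columns splits the series into independent blocks. For independent blocks, we show that a stable real solution of the system at a point keeps the spectrum away from that point (Proposition~\ref{p:blocks}).

This does not apply directly to $\cH$, for two reasons. Restoring the deleted columns is not a small perturbation in norm. Moreover, each cut may create spurious eigenvalues inside a gap. We remove these eigenvalues by modifying the lower right block of the matrix near the cuts. We then average the inverses of the cut matrices over $k$ different sets of cuts. A given vector has little mass near most of these sets, so the average is an approximate inverse of $\cH-y$ in spectral norm (Proposition~\ref{p:glue}).

The same argument applies along a path from $\cH-y$ to a block diagonal matrix. No eigenvalue crosses zero along this path, and this gives the exact count.

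\subsection{Moment bounds and analytic continuation}
By Assumption~\ref{a:mom} and Minkowski's inequality, for $|u|=1$,
\begin{equation}\label{mink}
\bigl\|\,|X_J^*u|^2\bigr\|_p\le C|J|/n.
\end{equation}
By the Cauchy--Schwarz inequality, any random $n\times n$ matrix $Z$ then satisfies
\begin{equation}\label{EXZX}
\|\E[XZX^*]\|+\|\E[XZ]\|\le C(\E\|Z\|^2)^{1/2}.
\end{equation}
These expectations are therefore $o(1)$ when $Z$ is bounded and $o_P(1)$.

\begin{lemma}\label{l:vitali}
\textup{(i)} For every $\eta>0$, the functions $t\mapsto(t-z)^{-1}$ with $|\Im z|\ge\eta$ span a dense subspace of $\mathcal C_0$.

\textup{(ii)} Let $\mathcal D\subset\C$ be open and connected. Let $\Psi_n$ be random matrix-valued functions which, w.h.p., are analytic on $\mathcal D$ and bounded in norm by a fixed locally bounded function. Suppose that $\Psi_n(z)=o_P(1)$ for each $z$ in a set with an accumulation point in $\mathcal D$. Then $\Psi_n(z)$ and $\Psi_n'(z)$ are $o_P(1)$ for each $z\in\mathcal D$.
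\end{lemma}
\begin{proof}
A complex measure that annihilates the functions in (i) has a Stieltjes transform vanishing on both half-planes, so it is zero. For (ii), any subsequence has a further subsequence along which, almost surely, the bounds eventually hold and the convergence holds on a countable set with an accumulation point. Apply Vitali's theorem to $u_n^*\Psi_nv_n$ for arbitrary unit vectors $u_n,v_n$.
\end{proof}

\subsection{Solution of the system}
A \emph{pinching} is a map that keeps the diagonal blocks of a matrix, for a given partition of the indices, and sets the other entries to zero. The map $\cW$ is the average of the $\ell$ pinchings given by the partitions of the integers into intervals of length $\ell$. It is thus positive and contractive. Proposition~\ref{p:exist} is the case $A=0$, $D=0$ of the next lemma, whose proof follows \cite{HRS}.

\begin{lemma}\label{l:exist}
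Let $A$ be deterministic and Hermitian, let $D$ be random and Hermitian, let $\E\|X\|^2<\infty$, and let $\cW$ be any average of pinchings. The conclusions of Proposition~\ref{p:exist} hold for the system
\begin{equation}\label{gensystem}
M=\bigl(A-z-\E[X\cW(\tM)X^*]\bigr)^{-1},\qquad \tM=\bigl(D-z-\cW(X^*MX)\bigr)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta=\Im z>0$, and write the system as $M=\Psi_z(M)$. If $\Im M\ge0$, then $\|\tM\|\le1/\eta$ and $\Im\tM\ge0$. Hence
\[
\|\Psi_z(M)\|\le1/\eta,\qquad \Im\Psi_z(M)\ge\eta\bigl(\|A\|+|z|+\E\|X\|^2/\eta\bigr)^{-2}.
\]
So $\Psi_z$ maps $\{\Im M>0,\ \|M\|<2/\eta\}$ holomorphically and strictly inside itself. By the Earle--Hamilton theorem \cite{EH}, it has a unique fixed point, which attracts all iterates. The iterates of $0$ are analytic in $z$ and locally bounded, so the solution is analytic. Both $M$ and $\tM$ have nonnegative imaginary parts and are equivalent to $-z^{-1}I$ as $z\to\imath\infty$. This gives the integral representations \cite{GT}.
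\end{proof}

The representations define the solution for $\Im z<0$, where \eqref{gensystem} still holds.

\subsection{Local matrices}
Split $\{1,\dots,n\}$ into consecutive \emph{cells} of length $m$, the last one possibly shorter. Let $Y$ be obtained from $X'$ by setting to zero every cell whose submatrix has norm greater than $K+1$. Then $Y=X+o_P(1)$, and $Y$ satisfies \eqref{mink}. Runs of cells of $Y$ that are separated from each other by at least one cell are independent.

Let $\cB(Z)$ keep the entries of $Z$ whose indices lie in the same cell or in adjacent cells. Then $\|\cB(Y^*BY)\|\le3(K+1)^2\|B\|$.

A sequence $Z$ of random $n\times n$ matrices is \emph{strictly local} if it is bounded and if, for some fixed $k$, the following holds. Its block between cells $i$ and $j$ vanishes for $|i-j|>k$, and is a function of the cells of $Y$ within distance $k$ of $i$. It is \emph{local} if, for every $\eps>0$, it is w.h.p.\ within $\eps$ of a strictly local sequence.

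Sums, products, adjoints and $o_P(1)$ perturbations preserve locality. By polynomial approximation, so do continuous functions of Hermitian matrices. So does inversion when the inverse is bounded w.h.p., since $Z^{-1}=(Z^*Z)^{-1}Z^*$.

\begin{lemma}\label{l:local}
\textup{(i)} If $Z$ is local, then $\cW(Z)=Z+o_P(1)$.

\textup{(ii)} If $B$ is deterministic and bounded, then
\[
\max_J\bigl\|[Y^*BY-\cB(Y^*BY)]_{JJ}\bigr\|=o_P(1),
\]
where $J$ ranges over the intervals of length at most $\ell$. Moreover $\cW(X^*BX)=\cB(Y^*BY)+o_P(1)$. Hence $\cW(X^*BX)$, $\tM(z)$ for $z\notin\R$, and $\tL(f)$ for $f\in\mathcal C_0$ are local.

\textup{(iii)} Let $Z$ be local and bounded. Let $\E'$ be the conditional expectation given events $\Omega_n$ with $\liminf\PP(\Omega_n)>0$. Replacing $X$ by $Y$, or $\E$ by $\E'$, changes $\E[XZX^*]$ and $\E[XZ]$ by $o(1)$.
\end{lemma}
\begin{proof}
(i) Let $Z$ have bandwidth $h$. The difference between $Z$ and one of the pinchings in $\cW$ has norm at most $2\|Z\|$, and is supported on the indices within $h$ positions of a cut. Each index has this property for at most $2h$ of the $\ell$ pinchings. By the Cauchy--Schwarz inequality,
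\begin{equation}\label{fejer}
\|\cW(Z)-Z\|\le4h\|Z\|/\ell.
\end{equation}
This proves (i), since $\ell/m\to\infty$.

(ii) Two columns $y_s,y_t$ of $Y$ in distinct, nonadjacent cells are independent and bounded, so $\E|y_s^*By_t|^4\le Cn^{-2}$. There are at most $2n\ell$ such pairs with $|s-t|\le\ell$. Hence w.h.p.\ all these entries are at most $n^{-1/8}$, and the maximum in (ii) is at most $\ell n^{-1/8}$. With (i), this gives $\cW(Y^*BY)=\cB(Y^*BY)+o_P(1)$. Taking $B=I$ shows that $\max_J\|Y_J\|$ is bounded w.h.p., so $Y$ may be replaced by $X$ on the left. The last assertion follows from \eqref{system} and Lemma~\ref{l:vitali}(i).

(iii) By \eqref{mink}, $|(X-Y)^*u|\to0$ in $L^2$, uniformly over unit vectors. So $X$ may be replaced by $Y$, under $\E$ and under $\E'$. By \eqref{EXZX}, we may also assume that $Z$ is strictly local. For unit vectors $u,v$, the variable $u^*YZY^*v$ is a sum over the cells of terms with $L^2$ norm $O(m/n)$, each of which is independent of all but boundedly many others. Its variance is thus $O(m/n)$. The same bound holds for $u^*YZv$, whose $i$th term has $L^2$ norm at most $C\sqrt{m/n}$ times the norm of $v$ near cell $i$. Finally, $|\E'\xi-\E\xi|^2\le\operatorname{Var}(\xi)/\PP(\Omega_n)$ for any random variable $\xi$.
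\end{proof}

\section{The case of independent blocks}\label{sec:blocks}

In this section $(X_b,D_b)$, $1\le b\le n'$, are independent pairs, where $X_b$ is $N\times d_b$ and $D_b$ is Hermitian of size $d_b$. We assume that $N\le Kn$, $\sum d_b\le n$ and $d=\max d_b=n^{o(1)}$, and that
\begin{equation}\label{B1}
\|X_b\|\le K,\qquad \bigl\|\,|X_b^*u|^2\bigr\|_p\le Kd_b/n\quad\text{for }|u|=1.
\end{equation}
Given a deterministic Hermitian matrix $A$, let
\[
\cL=\begin{bmatrix}A&X\\X^*&D\end{bmatrix},\qquad X=[X_1\cdots X_{n'}],\qquad D=\textstyle\bigoplus_bD_b.
\]
Let $M(z)$ and $\Gamma(z)=\bigoplus\Gamma_b(z)$ solve \eqref{gensystem} for the pinching onto the blocks, and let $\Lambda$ be the measure associated with $M(z)$. The following standard resolvent estimates are proved in the appendix. They are uniform in $A$, $D$, the number of blocks and $z$.

\begin{lemma}\label{l:iso}
There is $\eta_0=\eta_0(K)\ge1$ with the following property. Let $|\Im z|\ge\eta_0$ and $G=(\cL-z)^{-1}$. For deterministic unit vectors $u,v\in\C^N$,
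\[
\|u^*(G-M(z))v\|_p\le n^{-1/2+o(1)},\qquad \bigl\|\,\|G_{bb}-\Gamma_b(z)\|\,\bigr\|_p\le n^{-1/2+o(1)},
\]
where $G_{bb}$ is the diagonal block of $G$ that corresponds to $D_b$. For any deterministic unit vectors $\zeta,\zeta'$, we have $\zeta^*(G-\cM[M(z),\Gamma(z)])\zeta'=o_P(1)$.
\end{lemma}

We now assume that the system has a stable solution at $z=0$. This means that there are deterministic Hermitian matrices $M$ and $Q$, with $\|M\|\le K$ and $K^{-1}\le Q\le K$, such that
\begin{equation}\label{B2}
\begin{gathered}
\Gamma_b:=(D_b-X_b^*MX_b)^{-1}\ \text{exists},\qquad\|\Gamma_b\|\le K,\\
M^{-1}=A-\sum_b\Theta_b,\qquad\text{where }\Theta_b=\E[X_b\Gamma_bX_b^*],\\
\cT(Q):=M\sum_b\E[X_b\Gamma_bX_b^*QX_b\Gamma_bX_b^*]\,M\le(1-K^{-1})Q.
\end{gathered}
\end{equation}
Write $\Gamma=\bigoplus\Gamma_b$.

\begin{lemma}\label{l:stab}
Under \eqref{B1} and \eqref{B2}, there is $\rho=\rho(K)\in(0,1)$ such that $M(z)$ and $\Gamma(z)$ extend analytically to $|z|<\rho$, with Hermitian values for real $z$, and with $M(0)=M$ and $\Gamma(0)=\Gamma$. In particular $\Lambda((-\rho,\rho))=0$.
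\end{lemma}
\begin{proof}
The map $\Psi_z(M')$ of Lemma~\ref{l:exist} is holomorphic and bounded for $|z|+\|M'-M\|\le1/C$. It fixes $M$ at $z=0$, and its derivative in $M'$ at that point is $\cT$. A positive linear map attains its norm at the identity. So $\cT$ has norm at most $1-K^{-1}$ with respect to the norm $\|Q^{-1/2}\cdot Q^{-1/2}\|$. By Cauchy's estimates, for $|z|<\rho$ the map $\Psi_z$ is a contraction of a fixed small ball around $M$ into itself. Its fixed point is the limit of the iterates of $M$. It is therefore analytic in $z$, Hermitian for real $z$, and has nonnegative imaginary part for $\Im z>0$. By uniqueness it is $M(z)$.
\end{proof}

\begin{proposition}\label{p:blocks}
Under \eqref{B1} and \eqref{B2}, there is a constant $C$, depending only on $K$, such that w.h.p.
\[
\|\cL^{-1}\|\le C,\qquad \iota_+(\cL)=\iota_+(M)+\iota_+(\Gamma).
\]
Moreover $\max_b\|[\cL^{-1}]_{bb}-\Gamma_b\|=o_P(1)$, and $\zeta^*(\cL^{-1}-\cM[M,\Gamma])\zeta'=o_P(1)$ for deterministic unit vectors $\zeta,\zeta'$.
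\end{proposition}

\begin{proof}
\emph{Step 1: interpolation.}
Let $\cL_j$ be built like $\cL$ from the first $j$ blocks, with $A-\sum_{b>j}\Theta_b$ in place of $A$. Then $\cL_0=M^{-1}$ and $\cL_{n'}=\cL$. Each $\cL_j$ satisfies \eqref{B2} with the same $M$ and $Q$. By Lemma~\ref{l:stab}, its measure $\Lambda_j$ vanishes on $(-\rho,\rho)$, and $\int t^{-1}\Lambda_j(dt)=M$.

Put $\cL_j^-=\cL_{j-1}+\Theta_j$, and note that $\|\Theta_j\|\le K^2d_j/n$. The matrix $\cL_j^-$ is independent of block $j$, and
\[
\cL_j=\begin{bmatrix}\cL_j^-&X_j\\X_j^*&D_j\end{bmatrix}.
\]
Let $\Pi_j$ be the spectral projection of $\cL_j^-$ on $[-\rho/2,\rho/2]$.

\emph{Step 2: two estimates on the new block.}
The first estimate of Lemma~\ref{l:iso} holds for $\cL_j^-$ and $\Lambda_{j-1}$, since $\|\Theta_j\|=O(d/n)$. Condition on $X_j$, sum over $d_j^2$ entries, and use Lemma~\ref{l:vitali}(i) and Markov's inequality with exponent $p>2$. For fixed $f\in\mathcal C_0$ and $\eps>0$, we get, uniformly in $j$,
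\begin{equation}\label{tail}
\PP\bigl(\|X_j^*(f(\cL_j^-)-\Lambda_{j-1}(f))X_j\|>\eps\bigr)=o(1/n).
\end{equation}

Next, represent $e^{-\vartheta t^2}$ by Cauchy's formula on the lines $\Im z=\pm\eta_0$. For $\vartheta\ge1$ and a unit vector $u\in\C^N$, Lemma~\ref{l:iso} gives
\[
\E\,u^*\Pi_ju\le e^{\vartheta\rho^2/4}\,\E\,u^*e^{-\vartheta(\cL_j^-)^2}u
\le e^{\vartheta\rho^2/4}\bigl(e^{-\vartheta\rho^2}+Ce^{\vartheta\eta_0^2}n^{-1/3}\bigr).
\]
Choose $\vartheta=\log n/(3\rho^2+3\eta_0^2)$ and sum over the columns of $X_j$. There is $\gamma=\gamma(K)\in(0,1)$ such that, for large $n$,
\begin{equation}\label{mass}
\E\|\Pi_jX_j\|^2\le n^{-\gamma}.
\end{equation}

\emph{Step 3: the potential.}
Define
\begin{gather*}
C_0=1+2K/\rho,\qquad C_1=2K^2+16K^2C_0^2,\qquad L_0=4/\rho+4KC_0^2,\\
L_j=L_0\exp\Bigl(3KC_1\sum_{b\le j}d_b/n\Bigr),\qquad L=L_0e^{3KC_1}.
\end{gather*}
With $\theta=4\log n$ and $\sigma=\pm1$, let
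\[
\Phi_j^\sigma=\tr\exp(\theta\sigma\cL_j^{-1}/L_j),\qquad\Phi_j=\Phi_j^++\Phi_j^-.
\]
Fix $f\in\mathcal C_0$ real and equal to $1/t$ for $|t|\ge1/(3L)$, and let $0<\eps\le1/L$ be chosen later. Define
\begin{gather*}
\cE_j=\bigl\{\|\Pi_jX_j\|^2\le\eps,\ \|X_j^*(f(\cL_j^-)-M)X_j\|\le\eps\bigr\},\\
\delta_j^2=\E_{j-1}\bigl[\|\Pi_jX_j\|^2+\mathbf 1_{\cE_j^c}\bigr],
\end{gather*}
where $\E_{j-1}$ is the expectation given the first $j-1$ blocks. Apply \eqref{tail} to $f$ and to a bump function supported in $(-\rho,\rho)$ and equal to one on $[-\rho/2,\rho/2]$. This gives $\PP(\cE_j^c)=o(1/n)$, and then $\E\delta_j\le2n^{-\gamma/2}$ by \eqref{mass}.

We claim that, on the event $\|\cL_{j-1}^{-1}\|\le2L_{j-1}$,
\begin{equation}\label{step}
\E_{j-1}[\Phi_j\mathbf 1_{\cE_j}]\le(1+\beta_j)\Phi_{j-1}+Cne^\theta,\qquad
\beta_j=C\theta^2e^{C\eps\theta}\,\frac{d_j}n\Bigl(\delta_j+\frac dn\Bigr),
\end{equation}
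where $C$ depends only on $K$.

Write $G=(\cL_j^-)^{-1}$, $\Pi=\Pi_j$ and $\Upsilon=\sigma G/L_j$. For large $n$, $\|\Upsilon\|\le3$ and $G=f(\cL_j^-)$. On $\cE_j$, the matrix $\widehat\Gamma=(D_j-X_j^*GX_j)^{-1}$ exists, with $\|\widehat\Gamma\|\le2K$ and $\|\widehat\Gamma-\Gamma_j\|\le2K^2\eps$. By Schur's formula,
\[
\cL_j^{-1}=G+V\widehat\Gamma V^*,\qquad V=\begin{bmatrix}-GX_j\\I\end{bmatrix}.
\]
Split $V=V_1+V_2$, where $V_1=\Pi V=-G\Pi X_j$. Then $\|V_2\|\le C_0$. With $a=4C_0^2/L_j$,
\[
\sigma V\widehat\Gamma V^*\le V_1(\sigma\widehat\Gamma+a\widehat\Gamma^2)V_1^*+V_2(\sigma\widehat\Gamma+a^{-1})V_2^*.
\]
Here $\sigma\widehat\Gamma+a\widehat\Gamma^2\le\sigma\Gamma_j+C_1/L_j$. On the orthogonal complement of the range of $\Pi$, the sum of $\sigma G$ and the last term is at most $2/\rho+2KC_0^2+L_j/4\le L_j$. Therefore
\[
\sigma\cL_j^{-1}/L_j\le(\Upsilon\Pi+Z)+(I-\Pi),\qquad Z=L_j^{-1}V_1(\sigma\Gamma_j+C_1/L_j)V_1^*.
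\]
The two terms on the right act on orthogonal subspaces. Use the Golden--Thompson inequality $\tr e^{B+B'}\le\tr e^Be^{B'}$ and the bound $e^t\le1+t+t^2e^{|t|}$. Since $\|Z\|\le C\eps$ on $\cE_j$, we obtain there
\begin{equation}\label{GT}
\Phi_j^\sigma\le\tr e^{\theta\Upsilon}+\theta\tr(e^{\theta\Upsilon}Z)+\theta^2e^{C\eps\theta}\tr(e^{\theta\Upsilon}Z^2)+Cne^\theta.
\end{equation}

Let $\Xi=\tr(X_j^*e^{\theta\Upsilon}X_j)$. Whether or not $\cE_j$ holds,
\[
|\tr(e^{\theta\Upsilon}Z)|\le C\Xi,\qquad \tr(e^{\theta\Upsilon}Z^2)\le C\|\Pi X_j\|^2\,\Xi.
\]
Expanding in eigenvectors of $\Upsilon$ and using \eqref{B1} gives $(\E_{j-1}\Xi^2)^{1/2}\le K(d_j/n)\tr e^{\theta\Upsilon}$. By the Cauchy--Schwarz inequality, the conditional expectations of $\tr(e^{\theta\Upsilon}Z^2)$ and of $|\tr(e^{\theta\Upsilon}Z)|\mathbf 1_{\cE_j^c}$ are at most $C(d_j/n)\delta_j\tr e^{\theta\Upsilon}$. Also
\[
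\E_{j-1}Z\le\sigma L_j^{-1}\Pi G\Theta_jG\Pi+KC_1(d_j/n)\Upsilon^2.
\]
Removing the projections from this bound changes \eqref{GT} by at most $Cne^\theta$, because $|\Upsilon|\le1$ on the kernel of $\Pi$. Thus, after enlarging the constant in $\beta_j$,
\begin{multline}\label{upper}
\E_{j-1}[\Phi_j^\sigma\mathbf 1_{\cE_j}]\le(1+\beta_j)\tr e^{\theta\Upsilon}+Cne^\theta\\
+\theta\tr\Bigl[e^{\theta\Upsilon}\Bigl(\frac{\sigma}{L_j}G\Theta_jG+KC_1\frac{d_j}n\Upsilon^2\Bigr)\Bigr].
\end{multline}

On the other hand, $\cL_{j-1}^{-1}=G+G\Theta_jG+O(d_j^2/n^2)$, so
\[
\frac{\sigma\cL_{j-1}^{-1}}{L_{j-1}}=\Upsilon+\frac\sigma{L_j}G\Theta_jG+3KC_1\frac{d_j}n\Upsilon+O(d_j^2/n^2).
\]
In particular $\tr e^{\theta\Upsilon}\le2\Phi_{j-1}^\sigma$. By convexity of the trace exponential,
\begin{equation}\label{lower}
\Phi_{j-1}^\sigma\ge\Bigl(1-\frac{C\theta d_j^2}{n^2}\Bigr)\tr e^{\theta\Upsilon}
+\theta\tr\Bigl[e^{\theta\Upsilon}\Bigl(\frac\sigma{L_j}G\Theta_jG+3KC_1\frac{d_j}n\Upsilon\Bigr)\Bigr].
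\end{equation}
Subtract \eqref{lower} from \eqref{upper}. The terms containing $\Theta_j$ cancel. We have $t^2\le3t$ on $[0,3]$, and the negative eigenvalues of $\Upsilon$ contribute at most $C\theta d$. This proves \eqref{step}.

\emph{Step 4: conclusion.}
Choose $\eps=\eps(K)$ so small that $e^{C\eps\theta}\le n^{\gamma/4}$ in \eqref{step}. Then $\E\sum_j\beta_j\to0$. Stop at the first $j$ for which $\cE_j$ fails or $\|\cL_j^{-1}\|>2L_j$. Consider the stopped process $\Phi_j\prod_{i\le j}(1+\beta_i)^{-1}$, set to zero if $\cE_j$ fails. Since $\|M\|\le L_0$, \eqref{step} shows that its final expectation is at most $Cn^2e^\theta$. If it stops because $\|\cL_j^{-1}\|>2L_j$, and if $\sum\beta_i\le1$, its value is at least $e^{2\theta-1}$. The probability of stopping is therefore at most
\[
Cn^2e^{-\theta}+\PP\Bigl(\sum_j\beta_j>1\Bigr)+\sum_j\PP(\cE_j^c)=o(1).
\]
Hence $\|\cL^{-1}\|\le2L$ w.h.p.

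Before stopping, $\cL_j^-$ has the same inertia as $\cL_{j-1}$, and $\widehat\Gamma$ has the same inertia as $\Gamma_j$. Inertia is additive over a block and its Schur complement, so $\iota_+(\cL_j)=\iota_+(\cL_{j-1})+\iota_+(\Gamma_j)$. This gives the formula for $\iota_+(\cL)$.

The last two assertions hold at points $z$ with $|\Im z|\ge\eta_0$, by Lemma~\ref{l:iso} and a union bound over $b$. Lemmas \ref{l:stab} and \ref{l:vitali}(ii) extend them to $z=0$. For the maximum over $b$, apply the latter to the direct sum of the blocks.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We return to the setting of Section~\ref{sec:results}.

\subsection{A priori bounds}

\begin{lemma}\label{l:apriori}
There are constants $C_X$ and $C_*>C_X$ such that $\|X\|,\|Y\|\le C_X$ w.h.p., and $w_n(\{|t|\ge C_*\})=o_P(1)$.
\end{lemma}
\begin{proof}
Take the even cells of $Y$ as the blocks $X_b$ of Section~\ref{sec:blocks}. For a large constant $\lambda$, set
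\[
A=-\lambda-\lambda^{-1}\sum_b\E X_bX_b^*,\qquad D_b=-\lambda-\lambda^{-1}X_b^*X_b.
\]
Then \eqref{B2} holds with $M=-\lambda^{-1}I$, $\Gamma_b=-\lambda^{-1}I$ and $Q=I$, for a larger value of $K$. By Proposition~\ref{p:blocks}, $\cL\le0$ w.h.p. The even cells thus form a matrix of squared norm at most $\|A\|\|D\|\le C$. The same holds for the odd cells, which proves the first claim.

Let $(\overline M,\overline\Gamma)$ solve \eqref{system} with $X\mathbf 1_{\{\|X\|\le C_X\}}$ in place of $X$. For $|z|\ge2C_X^2+2$, the corresponding map $\Psi_z$ is a contraction of the unit ball. As in Lemma~\ref{l:stab}, the two measures of this solution are then supported in a fixed compact interval. For $\eta=\Im z>0$, subtracting the two systems and using \eqref{EXZX} gives
\[
\|M-\overline M\|\le C_X^4\eta^{-4}\|M-\overline M\|+o(1).
\]
For large $\eta$ we get $M=\overline M+o(1)$, and then $\tM=\overline\Gamma+o_P(1)$. By Lemma~\ref{l:vitali}(i), the integrals of any $f\in\mathcal C_0$ agree asymptotically. All the measures have total mass $I$, and the second claim follows.
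\end{proof}

\subsection{Gluing the blocks}
In this subsection and the next, $\Omega_n$ are events with $\liminf\PP(\Omega_n)>0$. The terms w.h.p.\ and $o_P(1)$ refer to the conditional probability given $\Omega_n$, and $\E'$ is the corresponding expectation. Anything that holds w.h.p.\ under $\PP$ also holds w.h.p.\ in this sense. Locality still refers to $\PP$.

A \emph{stable solution} at $y\in\R$ consists of bounded Hermitian sequences $M,Q,\Gamma,\tQ$, where $M$ and $Q$ are deterministic and $\Gamma$ and $\tQ$ are local, such that
\begin{gather}
\Gamma\bigl(y+\cW(X^*MX)\bigr)=-I+o_P(1),\qquad M\bigl(y+\E[X\Gamma X^*]\bigr)=-I+o(1),\label{S1}\\
\tQ=\Gamma\cW(X^*QX)\Gamma+o_P(1),\qquad M\,\E[X\tQ X^*]M\le(1-C^{-1})Q,\qquad Q\ge C^{-1}.\label{S2}
\end{gather}
The two inequalities are required for large $n$.

\begin{proposition}\label{p:glue}
Given a stable solution at $y$, the following hold.
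\begin{enumerate}
\item W.h.p., $\|(\cH-y)^{-1}\|\le C$ and $\iota_+(\cH-y)=\iota_+(M)+\iota_+(\Gamma)$.
\item For deterministic unit vectors, $\zeta^*((\cH-y)^{-1}-\cM[M,\Gamma])\zeta'=o_P(1)$.
\item For each fixed $k'$, $\max_J\|[(\cH-y)^{-1}]_{JJ}-\Gamma_{JJ}\|=o_P(1)$, where $J$ ranges over the time intervals of length at most $k'm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=-y-\cB(Y^*MY)$ and $\Theta=\E[Y\Gamma Y^*]$. By \eqref{S1} and Lemma~\ref{l:local}, there is $a>0$ such that w.h.p.\ $T$ has no eigenvalue in $(-2a,2a)$. Moreover $T^{-1}=\Gamma+o_P(1)$ and $M^{-1}=-y-\Theta+o(1)$. For $s\in[0,1]$, define
\[
\cL(s)=\begin{bmatrix}M^{-1}+s^2\Theta&sY\\sY^*&T+s^2\cB(Y^*MY)\end{bmatrix}.
\]
Then $\cL(0)=M^{-1}\oplus T$ and $\cL(1)=\cH-y+o_P(1)$. By Lemma~\ref{l:apriori}, w.h.p.\ these matrices have norm at most $C$ and are $C$-Lipschitz in $s$.

Fix a large integer $k$. Below, $C$ does not depend on $k$, and $\eps_k$ denotes numbers that do not depend on $n$ and tend to zero as $k\to\infty$. All inequalities hold w.h.p.\ for fixed $k$.

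\emph{Step 1: the cuts.}
For $\omega=1,\dots,k$, delete the cells whose number is congruent to $2k\omega$ modulo $2k^2$. The remaining runs of cells are the blocks $b$. They are independent under $\PP$, and have length at most $2k^2m$, which is less than $\ell$ for large $n$.

Let $\pi_\omega$ be the projection that removes the deleted time coordinates. Let $\chi_\omega$ project on the cells whose number is congruent to $2k\omega+j$ for some $-k\le j<k$. Then $I-\pi_\omega\le\chi_\omega$, and the $\chi_\omega$ are mutually orthogonal.

The compression $T_\omega$ of $T$ to the remaining cells is a direct sum $\bigoplus T_b$, where $T_b$ depends only on block $b$. It may have eigenvalues near zero. Let $g(t)=t$ for $|t|\ge a$ and $g(t)=a$ otherwise. Set $\Gamma_b=g(T_b)^{-1}$ and $\Gamma_\omega=\bigoplus\Gamma_b$. We claim that for all $v\in\C^n$,
\begin{equation}\label{cutlocal}
|(g(T_\omega)-T_\omega)\pi_\omega v|+|(\Gamma_\omega-\Gamma)v|\le\eps_k|v|+C|\chi_\omega v|.
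\end{equation}

Indeed, $T$ couples only adjacent cells. So a polynomial of degree less than $k$ in $T$ and the same polynomial in $T_\omega$ agree on the range of $I-\chi_\omega$. For each fixed continuous $\phi$, it follows that
\[
\|(\phi(T_\omega)-\phi(T))(I-\chi_\omega)\|\le\eps_k.
\]
Take $\phi$ equal to one on $[-a,a]$ and to zero outside $(-2a,2a)$. Then $\phi(T)=0$, so $\|\mathbf 1_{[-a,a]}(T_\omega)(I-\chi_\omega)\|\le\eps_k$. Next take $\phi$ equal to $1/t$ for $|t|\ge a$, so that $\phi(T)=T^{-1}$. The functions $g(t)-t$ and $1/g-\phi$ are bounded and supported in $[-a,a]$. This proves \eqref{cutlocal}.

\emph{Step 2: the cut matrices are invertible.}
Put $\overline Y_b=Y_b\mathbf 1_{\{\|Y_b\|\le C_X\}}$, which equals $Y_b$ for all $b$ w.h.p. The rank of $\chi_\omega$ is at most $2n/k$. By \eqref{mink} and \eqref{cutlocal},
\[
\sup_{|u|=1}\E'|(\Gamma_\omega-\Gamma)Y^*u|^2\le\eps_k.
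\]
By Lemma~\ref{l:local}(ii), $\bigoplus\overline Y_b^*B\overline Y_b=\pi_\omega\cB(Y^*BY)\pi_\omega+o_P(1)$ for $B=M$ and $B=Q$. Also $\tQ=\Gamma\cB(Y^*QY)\Gamma+o_P(1)$. By Lemma~\ref{l:local}(iii), each expectation in the next display may be computed with $\E'$, up to $o(1)$. We obtain
\begin{equation}\label{cutmean}
\begin{gathered}
\Bigl\|\sum_b\E[\overline Y_b\Gamma_b\overline Y_b^*]-\Theta\Bigr\|\le\eps_k,\qquad
\Bigl\|\sum_b\E[\overline Y_b\Gamma_b]-\E[X\Gamma]\Bigr\|\le\eps_k,\\
\Bigl\|\sum_b\E[\overline Y_b\Gamma_b\overline Y_b^*Q\overline Y_b\Gamma_b\overline Y_b^*]-\E[X\tQ X^*]\Bigr\|\le\eps_k.
\end{gathered}
\end{equation}
In the second sum, each term is placed in the columns of its block.

Let $\cL_\omega(s)$ be the matrix of Section~\ref{sec:blocks} with
\[
X_b=s\overline Y_b,\qquad D_b=g(T_b)+s^2\overline Y_b^*M\overline Y_b,\qquad A=M^{-1}+s^2\sum_b\E[\overline Y_b\Gamma_b\overline Y_b^*].
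\]
The first two lines of \eqref{B2} hold by construction. For large $k$, the third follows from \eqref{S2} and \eqref{cutmean}. The constant in \eqref{B1} and \eqref{B2} can be chosen independently of $k$, $\omega$ and $s$. Proposition~\ref{p:blocks}, applied under $\PP$, gives $\|\cL_\omega(s)^{-1}\|\le C$ w.h.p.\ for each fixed $s$.

\emph{Step 3: averaging over the cuts.}
Let $\pi_\omega$ act as the identity on $\C^N$, and $\chi_\omega$ as zero. The matrix $\cL_\omega(s)-\pi_\omega\cL(s)\pi_\omega$ is block diagonal. Its upper block has norm at most $\eps_k$, and its lower block is $g(T_\omega)-T_\omega+o_P(1)$. With \eqref{cutlocal} and $I-\pi_\omega\le\chi_\omega$, we get for all $v\in\C^{N+n}$
\[
|\cL_\omega(s)\pi_\omega v-\pi_\omega\cL(s)v|\le\eps_k|v|+C|\chi_\omega v|.
\]
Hence $|v-\cL_\omega(s)^{-1}\pi_\omega\cL(s)v|\le\eps_k|v|+C|\chi_\omega v|$. Since $k^{-1}\sum_\omega|\chi_\omega v|\le k^{-1/2}|v|$, averaging gives
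\[
\Bigl\|I-\frac1k\sum_\omega\cL_\omega(s)^{-1}\pi_\omega\cL(s)\Bigr\|\le\eps_k.
\]
For large $k$, therefore, $\cL(s)$ is invertible and
\begin{equation}\label{param}
\|\cL(s)^{-1}\|\le C,\qquad\Bigl\|\cL(s)^{-1}-\frac1k\sum_\omega\cL_\omega(s)^{-1}\pi_\omega\Bigr\|\le\eps_k.
\end{equation}

\emph{Step 4: conclusion.}
Apply \eqref{param} on a finite grid of values of $s$, and use the Lipschitz bound. W.h.p., $\cL(s)$ is invertible for all $s\in[0,1]$, so its inertia is constant. The matrices $T$ and $\Gamma$ have the same inertia w.h.p., and (1) follows.

For (2), insert the approximation of Proposition~\ref{p:blocks} into \eqref{param} at $s=1$. By \eqref{cutlocal}, $\|k^{-1}\sum_\omega\Gamma_\omega-\Gamma\|\le\eps_k$. By \eqref{cutmean}, the matrix $F$ of each cut model is within $\eps_k$ of $\E[X\Gamma]$. The error in (2) is thus at most $\eps_k$ w.h.p., for every large $k$.

For (3), take $k>k'$. An interval $J$ meets a deleted cell for at most one value of $\omega$. For the other values it lies in a single block, where Proposition~\ref{p:blocks} applies. The error in (3) is again at most $\eps_k$ w.h.p.
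\end{proof}

\subsection{Construction of stable solutions}

\begin{lemma}\label{l:gap}
Let $y$ be an interior point of a closed set $\cJ\subset\R$ with $w_n(\cJ)=o_P(1)$. Let $f\in\mathcal C_0$ be real and equal to $(t-y)^{-1}$ outside $\cJ$. Then
\[
M=\Lambda(f),\qquad\Gamma=\tL(f),\qquad Q=\Lambda(f^2),\qquad\tQ=\tL(f^2)-\Gamma^2
\]
form a stable solution at $y$.
\end{lemma}
\begin{proof}
These matrices are bounded, and $\Gamma$ and $\tQ$ are local by Lemma~\ref{l:local}(ii). Let $M^\circ(z)$ and $\tM^\circ(z)$ be the Stieltjes transforms of the restrictions of $\Lambda$ and $\tL$ to $\R\setminus\cJ$. They are analytic and locally bounded on the union of $\C\setminus\R$ and a fixed interval around $y$. For $z\notin\R$ they differ from $M_n(z)$ and $\tM_n(z)$ by $o_P(1)$. By \eqref{system} and Lemma~\ref{l:local}, the functions
\[
\tM^\circ(z)\bigl(z+\cW(X^*M^\circ(z)X)\bigr)+I,\qquad M^\circ(z)\bigl(z+\E'[X\tM^\circ(z)X^*]\bigr)+I
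\]
are $o_P(1)$ for $z\notin\R$. By Lemmas \ref{l:vitali}(ii) and \ref{l:apriori}, they and their derivatives are $o_P(1)$ at $y$.

Up to $o_P(1)$, the values of $M^\circ$ and $\tM^\circ$ at $y$ are $M$ and $\Gamma$, and their derivatives are $Q$ and $\tL(f^2)$. Lemma~\ref{l:local}(iii) lets us return from $\E'$ to $\E$. The values give \eqref{S1}, and the derivatives give
\[
\tL(f^2)=\Gamma\bigl(I+\cW(X^*QX)\bigr)\Gamma+o_P(1),\qquad Q=M\bigl(I+\E[X\tL(f^2)X^*]\bigr)M+o(1).
\]
The first relation is the identity in \eqref{S2}. The second gives $Q\ge M^2-o(1)$ and $M\E[X\tQ X^*]M\le Q-M^2+o(1)$. Since $M^{-1}$ is bounded by \eqref{S1}, the inequalities in \eqref{S2} follow.
\end{proof}

\subsection*{Proof of Theorem \ref{t:res}}
The norm bound is in Lemma~\ref{l:apriori}. Take $\Omega_n$ to be the whole space and $\cJ=\{|t|\ge C_*\}$. By Lemma~\ref{l:gap}, assertions (2) and (3) of Proposition~\ref{p:glue} hold at each $y>C_*$, with $M^\circ(y)$ and $\tM^\circ(y)$ in place of $M$ and $\Gamma$. Lemma~\ref{l:vitali}(ii) extends them to $\C\setminus[-C_*,C_*]$. For $z\notin\R$ we may then replace $M^\circ$ and $\tM^\circ$ by $M_n$ and $\tM_n$. This proves the theorem.

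With Lemma~\ref{l:vitali}(i), it also shows that for $f\in\mathcal C_0$, deterministic unit vectors $u\in\C^N$ and fixed $k'$,
\begin{equation}\label{calc}
u^*(f(\cH)-\Lambda(f))u=o_P(1),\qquad\max_{|J|\le k'm}\|[f(\cH)]_{JJ}-[\tL(f)]_{JJ}\|=o_P(1),
\end{equation}
where $J$ ranges over time intervals. \qed

\subsection*{Proofs of Theorems \ref{t:gap} and \ref{t:out}}
Let $f$ be continuous with $\mathbf 1_\cI\le f\le\mathbf 1_\cJ$. Taking for $u$ a top eigenvector of $\Lambda(f)$ in \eqref{calc} gives $\|\Lambda(f)\|\le\|f(\cH)\|+o_P(1)$. The matrix $\tL(f)$ is local. Apply \eqref{fejer} with $k'm$ in place of $\ell$. For every $\eps>0$ and $k'$ large enough, w.h.p.
\[
\|\tL(f)\|\le\max_{|J|\le k'm}\|[\tL(f)]_{JJ}\|+\eps\le\|f(\cH)\|+2\eps.
\]
Thus $w_n(\cI)\le\|f(\cH)\|+o_P(1)$, which proves Theorem~\ref{t:gap}(1).

Suppose that Theorem~\ref{t:gap}(2) or Theorem~\ref{t:out} fails. Along a subsequence, there are $\delta_n\to0$ such that the event
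\[
\Omega_n=\{w_n(\cJ)\le\delta_n\text{ and the conclusion fails}\}
\]
has probability bounded below. Conditionally on $\Omega_n$, Lemma~\ref{l:gap} provides a stable solution at every interior point $y$ of $\cJ$. By Proposition~\ref{p:glue}(1), each such point has a fixed neighborhood that w.h.p.\ avoids $\spec(\cH)$. Finitely many of these neighborhoods cover $\cI$. In the case of Theorem~\ref{t:gap}(2), this is a contradiction.

In the case of Theorem~\ref{t:out}, put $E'=S_n(y)-\cV^*(\cH-y)^{-1}\cV$. By Proposition~\ref{p:glue}(2), $E'=E_r+o_P(1)$. So w.h.p.\ $E'$ has $r$ positive and $r$ negative eigenvalues. Compute the inertia of
\[
\begin{bmatrix}\cH-y&\cV\\\cV^*&-E'\end{bmatrix}
\]
from each of its two Schur complements. This gives
\[
\iota_+(\cH-y)+\iota_-(S_n(y))=r+\iota_+\bigl(\cH+\cV(E')^{-1}\cV^*-y\bigr).
\]
By Proposition~\ref{p:glue}(1), $\cN_n(y)$ is therefore the number of eigenvalues above $y$ of the matrix
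\[
\cH+\cV(E')^{-1}\cV^*=\begin{bmatrix}0&\Sigma_n\\\Sigma_n^*&0\end{bmatrix}+o_P(1).
\]
Weyl's inequality gives \eqref{sandwich} w.h.p., again a contradiction. \qed

The last argument applies to any stable solution $(M,Q,\Gamma,\tQ)$, and to any Hermitian matrix equal to $E_r+\cV^*\cM[M,\Gamma]\cV+o_P(1)$ in place of $S_n(y)$. We use it in this form below, with $\Omega_n$ the whole space.

\subsection*{Proof of Corollary \ref{c:univ}}
Let $y$ lie in a gap of the first noise, and take the stable solution of Lemma~\ref{l:gap}. By \eqref{conc}, we may replace $\Gamma$ and $\tQ$ by the deterministic matrices
\[
\overline\Gamma=-\bigl(y+\E\cW(X^*MX)\bigr)^{-1},\qquad\overline\Gamma\,\E[\cW(X^*QX)]\,\overline\Gamma.
\]
These matrices, the expectations in \eqref{S1} and \eqref{S2}, and $\cM[M,\overline\Gamma]$ then involve only the first two moments. By \eqref{conc} for the second noise, we have a stable solution for it as well. Proposition~\ref{p:glue} and Theorem~\ref{t:gap}(1) show that the gap is a gap of the second noise, and the integer \eqref{count} is the same for both. The roles of the two noises can be exchanged. \qed

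\subsection*{Proof of Corollary \ref{c:white}}
Let $\phi$ be real, continuous and compactly supported. We first show that
\begin{equation}\label{scalar}
\E[X\phi(D_n)]=o(1),\qquad\E[X\phi(D_n)X^*]=\Bigl(\int t\phi(t)\,\nu(dt)\Bigr)I_N+o(1).
\end{equation}
In case (a), $\phi(D_n)=\phi(\E D_n)+o_P(1)$, so the first matrix is $o(1)$ and the second is scalar up to $o(1)$. In case (b), $D_n$ is unchanged by the group, so the first matrix vanishes and the second is scalar by Schur's lemma. Since $\phi(D_n)$ is local, the normalized trace of the second matrix is, up to $o(1)$,
\[
N^{-1}\E\tr[X\cW(\phi(D_n))X^*]=cN^{-1}\E\tr[\phi(D_n)D_n].
\]
This proves \eqref{scalar}.

Choose $\phi(t)=-1/(y(1+c\mf t))$ near $\supp\nu$, and set
\[
M=y\mf I_N,\qquad\Gamma=\phi(D_n),\qquad Q=I_N,\qquad\tQ=cD_n\phi(D_n)^2.
\]
By \eqref{scalar}, equation \eqref{MP} gives \eqref{S1}, and \eqref{SC} gives \eqref{S2}. In case (a), the same holds with $\E D_n$ in place of $D_n$. Up to $o_P(1)$,
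\[
E_r+\cV^*\cM[M,\Gamma]\cV=\begin{bmatrix}y\mf I_r&I_r\\I_r&R_n^*\Gamma R_n\end{bmatrix}.
\]
The Schur complement of the upper left block is
\[
-(y\mf)^{-1}\bigl(I_r+\mf R_n^*(I_n+c\mf D_n)^{-1}R_n\bigr).
\]
If $\mf>0$, this complement and $\Gamma$ are negative definite, so \eqref{count} equals $N$. If $\mf<0$, then $\iota_+(M)=0$ and $\iota_+(\Gamma)=\iota_-(I_n+c\mf D_n)$, and \eqref{count} is the stated expression. \qed

\appendix
\section{Proof of Lemma \ref{l:iso}}

Write $\eta=|\Im z|\ge1$, $M=M(z)$, $\Gamma_b=\Gamma_b(z)$ and $\Theta_b=\E[X_b\Gamma_bX_b^*]$. Let $G^b$ be the resolvent of $\cL$ with block $b$ deleted, extended by zeros. It is independent of block $b$. Let $e_b$ be the isometry onto the coordinates of that block. Schur's formula reads
\begin{equation}\label{schur}
G=G^b+(e_b-G^bX_b)G_{bb}(e_b^*-X_b^*G^b),\qquad G_{bb}=(D_b-z-X_b^*G^bX_b)^{-1}.
\end{equation}
The matrices $G,G^b,G_{bb},M,\Gamma_b$ have norm at most $1/\eta$. We use the subscripts $\mathrm s$ and $\mathrm t$ for the first $N$ coordinates and for the remaining ones.

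For unit vectors $u,v\in\C^N$, \eqref{schur} and \eqref{B1} give $\|u^*(G-G^b)v\|_p\le Cd_b/n$. Burkholder's inequality, applied to the martingale that reveals the blocks in turn, yields
\begin{equation}\label{burk}
\|u^*(G-\E G)v\|_p\le C\sqrt{d/n}.
\end{equation}
The same bound holds for $G^b$. Put $\Delta=\|\E G_{\mathrm{ss}}-M\|$ and $\Delta_b=\|X_b^*(G^b-\E G)X_b\|$. Conditioning on $X_b$ and summing over the entries gives $\|\Delta_b\|_p\le Cd^2\sqrt{d/n}$. Moreover,
\begin{equation}\label{Gbb}
\|G_{bb}-\Gamma_b\|\le\eta^{-2}(K^2\Delta+\Delta_b).
\end{equation}

The upper left block of $G(\cL-z)=I$ reads $G_{\mathrm{ss}}(A-z)-\sum_bG^b_{\mathrm{ss}}X_bG_{bb}X_b^*=I$. Since $M^{-1}=A-z-\sum\Theta_b$, independence gives
\[
\E G_{\mathrm{ss}}-M=\sum_b\E\bigl[G^b_{\mathrm{ss}}X_b(G_{bb}-\Gamma_b)X_b^*\bigr]M+\sum_b\E[G^b_{\mathrm{ss}}-G_{\mathrm{ss}}]\Theta_bM.
\]
By \eqref{B1} and \eqref{Gbb}, $\Delta\le K^3\eta^{-4}\Delta+n^{-1/2+o(1)}$. For $\eta\ge\eta_0=2K$, we get $\Delta\le n^{-1/2+o(1)}$. With \eqref{burk} and \eqref{Gbb}, this proves the first two estimates.

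Now let $\zeta=(u,v)$ and $\zeta'=(u',v')$, and let $v_b,v'_b$ be the components of $v,v'$ in block $b$. By \eqref{schur}, the variable $\zeta^*G\zeta'-v^*\Gamma v'$ differs from a variable independent of block $b$ by
\[
\bigl(v_b-X_b^*(G^b)^*\zeta\bigr)^*G_{bb}\bigl(v'_b-X_b^*G^b\zeta'\bigr)-v_b^*\Gamma_bv_b'.
\]
The $L^2$ norm of this difference is at most
\[
n^{-1/2+o(1)}|v_b||v_b'|+C(|v_b|+|v_b'|)\sqrt{d_b/n}+Cd_b/n.
\]
The sum over $b$ of the squares tends to zero. By the Efron--Stein inequality, so does the variance of $\zeta^*G\zeta'-v^*\Gamma v'$.

It remains to find the mean. By \eqref{schur},
\[
v^*[G\zeta']_{\mathrm t}=\sum_bv_b^*G_{bb}(v_b'-X_b^*G^b\zeta').
\]
Replacing $G_{bb}$ by $\Gamma_b$ changes the expectation by $o(1)$, because $\sum_b|v_b|(|v_b'|+\sqrt{d_b/n})\le2$. The factors $\Gamma_bX_b^*$ and $G^b\zeta'$ are then independent. We have $\|\E[\Gamma_bX_b^*]\|\le C\sqrt{d_b/n}$, and \eqref{schur} gives $|\E[(G-G^b)\zeta']_{\mathrm s}|\le C\sqrt{d/n}$. Therefore, in spectral norm,
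\[
\E G_{\mathrm{ts}}=-F^\sharp\E G_{\mathrm{ss}}+o(1),\qquad\E G_{\mathrm{tt}}=\E\Gamma-F^\sharp\E G_{\mathrm{st}}+o(1).
\]
The adjoint of the first relation at $\bar z$ gives $\E G_{\mathrm{st}}=-MF+o(1)$. Hence $\E G=\E\cM[M,\Gamma]+o(1)$, which completes the proof. \qed

\end{document}
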